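\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{The Wiretapped Planar Relay Network:\\ An Approximate Max-Flow Min-Cut Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a relay network whose links have arbitrary capacities, in the presence of an eavesdropper who taps any $W$ links. If the links are two-way and the location of the taps is known, the secrecy capacity is the smallest cut that the taps can leave. If the location is unknown, coding across paths guarantees only a fraction $1/(W+1)$ of this value.

For every planar network of two-way links, we determine the secrecy capacity with unknown location to within a polylogarithmic factor. The factor is $O(\log W)$, whatever the size of the network, when the source and the destination lie on a common face. Our scheme is linear and perfectly secret. It sends random flows over subgraphs drawn from two distance functions on the planar dual. We also show that no such theorem holds for arbitrary families of wiretap sets. There are series-parallel networks of $m$ one-way links in which not knowing the wiretap set lowers the secrecy capacity by a factor of $m^{0.29}$, for all codes.
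\end{abstract}

\section{Introduction}
A network that relays confidential traffic rarely knows which of its links are tapped. If it did, it could route around them. A basic question in information-theoretic security is how much rate is lost for lack of this knowledge.

In two well-understood settings nothing is lost. Cai and Yeung~\cite{CaiYeung} showed this for secure network coding when all links have the same capacity and any $W$ of them can be tapped. Lee and Khisti~\cite{LeeKhisti} showed it, in the sense of secure degrees of freedom, for a diamond-relay channel with equal source-relay links and a wiretapped multiple-access hop. They pointed to the secrecy capacity of general networks as the larger open problem. Both results use a maximum distance separable (MDS) code that treats all the tappable links alike.

The situation changes once this symmetry is lost. Cui, Ho, and Kliewer~\cite{CHK} considered unequal capacities and restricted wiretap sets. In both cases they gave a small network in which the cut-set bound is not achievable, and they proved that finding the secrecy capacity is NP-hard. Cheng and Tan~\cite{ChengTan} studied the gap numerically on three nodes. For general directed networks with randomized relays, the problem is at least as hard as multiple-unicast network coding~\cite{HHLK}. It is therefore natural to ask for an approximation. To our knowledge, two general guarantees are available. Multiroute flows~\cite{Kishimoto}, combined with an MDS code, achieve the known-location rate divided by $W+1$. Second, a single symbol can be kept secret from every wiretap set that does not separate the source from the destination~\cite{Jain,Mizuki}; see~\cite{Ando} for a recent treatment that includes key relay networks. We know of no earlier result that improves the order of the factor $W+1$ on all planar networks, or that gives a polynomial gap for a single destination with randomized relays.

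In this paper, we show that unequal capacities and restricted wiretap sets have very different effects. Unequal capacities cost at most a polylogarithmic factor on every planar network of two-way links. Restricted wiretap sets can cost a polynomial factor on one-way series-parallel networks, a class on which we show that unequal capacities cost only $O(\log W)$.

For achievability, we run the single-symbol scheme of~\cite{Jain,Mizuki} on many random subgraphs. The main task is to find a subgraph that seldom uses the weak links and yet stays connected under any $W$ taps. We use three tools from planar optimization: dual distances as flow potentials~\cite{Hassin}, dual distances with a deletion budget~\cite{Phillips}, and recursion on separating cycles~\cite{Reif}. The new step is to sample the level lines of the sum and of the difference of two budgeted distances, and to show that the eavesdropper cannot block both families. For the converse, we start from an entropy inequality of the kind used in secret sharing~\cite{CDGV,Csirmaz} and amplify it by recursive substitution, as was done for index coding in~\cite{BKL}. The inequality has to be put in a form that survives the randomness added by the relays.

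Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} outlines the schemes, whose full analysis is in Appendix~\ref{app:ach}. Section~\ref{sec:conv} proves the converse results, and Section~\ref{sec:conc} concludes.

We write $[i:j]$ for $\{i,\ldots,j\}$, and $x_S$ for the tuple $(x_i:i\in S)$. Logarithms are to base $2$.

\section{Model}\label{sec:model}
A network is a connected loopless multigraph $G$ with $m$ links, a source $s$, and a destination $t$. Link $e$ is noiseless and has capacity $c_e>0$. Unless stated otherwise, the links are \emph{two-way}, and the two directions share the capacity.

In a $(2^{nR},n)$ code, the source holds a uniform message $M\in[1:2^{nR}]$ and every node has independent private randomness. The nodes follow a fixed finite schedule of transmissions. Each transmission is a function of what its sender knows at that time. The collection $T_e$ of all transmissions on link $e$ takes at most $2^{nc_e}$ values. At the end, the destination estimates $M$.

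The eavesdropper observes $T_A$ for one set $A$ in a known family $\cA$. A rate $R$ is achievable if there are $(2^{nR},n)$ codes whose error probability tends to zero and for which
\begin{align}
\lim_{n\to\infty}\frac1n I(M;T_A)=0\quad\text{for all }A\in\cA. \label{eq:sec}
\end{align}
The secrecy capacity $C_s$ is the supremum of the achievable rates. We also consider the case where $A$ is revealed to all nodes beforehand. The secrecy capacity for the worst $A\in\cA$ is then denoted by $C_k$.

Our main interest is in the \emph{threshold family} $\cA_W$, $W\ge1$. Some links, possibly none, are designated as \emph{protected}, and $\cA_W$ consists of all sets of at most $W$ unprotected links.

In a \emph{one-way} network, the links are directed without cycles, and each node transmits after receiving all its inputs. This is the usual model of secure network coding with randomized relays~\cite{CHK,HHLK}. A network is \emph{series-parallel} if it is built from single links by series and parallel composition, with the links directed from the first terminal toward the second. Such a network is planar with $s$ and $t$ on a common face, and every simple $s$--$t$ path in it follows the directions of the links.

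\begin{rem}
Our schemes have zero error and satisfy $I(M;T_A)=0$, while our converses assume only~\eqref{eq:sec}. The results therefore hold for perfect, strong, and weak secrecy.
\end{rem}

\section{Main Result}\label{sec:main}
Define the cut-set bound
\begin{align}
\beta=\min_{A\in\cA}\ \min_{S:\,s\in S,\ t\notin S}\ \sum_{e\in\delta(S)\setminus A}c_e ,
\end{align}
where $\delta(S)$ is the set of links with exactly one end in $S$. For $\cA_W$, this is the smallest capacity of a cut after its $W$ largest unprotected links are removed. We first record what follows from known techniques~\cite{CaiYeung,CHK,Kishimoto}.

\begin{theorem}\label{thm:known}
For a two-way network, or a one-way series-parallel network, $C_s\le C_k=\beta$. If $\cA=\cA_W$, then $C_s\ge\beta/(W+1)$.
\end{theorem}

Our main theorem is an approximate max-flow min-cut theorem for secrecy. It places no condition on the capacities or on the set of protected links.

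\begin{theorem}\label{thm:planar}
Let $G$ be a planar two-way network and let $\cA=\cA_W$.
\begin{enumerate}
\item[(a)] If $s$ and $t$ lie on a common face, then
\begin{align}
\frac{\beta}{132\log\big(11(W+1)\big)}\le C_s\le\beta .
\end{align}
The same bounds hold for every one-way series-parallel network.
\item[(b)] For any position of $s$ and $t$,
\begin{align}
\frac{\beta}{K\log^2(2m)\log^3(2W)}\le C_s\le\beta ,
\end{align}
where $K$ is an absolute constant.
\end{enumerate}
The lower bounds are achieved by linear codes.
\end{theorem}

We have not optimized the constants, and Theorem~\ref{thm:known} is the better bound for small $W$. Since the bounds are multiplicative, they also apply to the secure degrees of freedom when $c_e$ grows as $\frac{\alpha_e}{2}\log P$, as the source-relay links do in~\cite{LeeKhisti}.

The next theorem shows that the threshold assumption cannot be dropped.

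\begin{theorem}\label{thm:gap}
For every even $L\ge2$, there are a one-way series-parallel network with $m=4^{L+1}-3^{L+1}$ links of unit capacity and a family $\cA$ such that
\begin{align}
C_k=3^{L/2},\qquad C_s\le (L+1)\Big(\frac23\Big)^{L}C_k .
\end{align}
In particular, $C_k/C_s\ge m^{0.29}$ for all large $L$.
\end{theorem}

The last statement follows from $\log_4(3/2)>0.292$. The achievability parts of Theorems~\ref{thm:known} and~\ref{thm:planar} are treated in Section~\ref{sec:ach} and Appendix~\ref{app:ach}. Their common upper bound and Theorem~\ref{thm:gap} are proved in Section~\ref{sec:conv}.

\section{Achievability}\label{sec:ach}
When $A$ is known, routing a maximum flow around $A$ achieves $\beta$. In this section we describe the schemes for unknown $A$.

\subsection{Random flows on random subgraphs}
Let $H$ be a set of links that connects $s$ to $t$. One symbol can be sent as the value of a uniformly random finite-field flow on $H$. This uses each link of $H$ at most once, and the symbol is hidden from $A$ whenever $H\setminus A$ still connects $s$ to $t$~\cite{Jain,Mizuki}. We repeat this on many subgraphs and apply an MDS code across the symbols. If a random $H$ satisfies
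\begin{align}
P(e\in H)&\le c_e/\mu &&\text{for every link } e, \label{eq:load}\\
P(H\setminus A\text{ connects $s$ to $t$})&\ge p &&\text{for every }A\in\cA, \label{eq:succ}
\end{align}
then $C_s\ge p\mu$ (Lemma~\ref{lem:code}).

The simplest choice of $H$ is a path. Truncate the capacities of the unprotected links at $\beta/(W+1)$. Every cut still has capacity at least $\beta$, because it contains either $W+1$ truncated links or other links of total capacity at least $\beta$. A random path of a flow of value $\beta$ then gives $\mu=\beta$ and $p=1/(W+1)$. This proves the last claim of Theorem~\ref{thm:known}.

Paths cannot do better in general. Consider $W+1$ parallel unit links followed by one protected unit link. Then $\beta=1$, but any random path gives $p\mu\le1/(W+1)$. A good subgraph has to branch across cuts with few strong links and to merge again across cuts with weak links.

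\subsection{Special case of a common face}
Cuts of $G$ are cycles of the planar dual. When $s$ and $t$ lie on the outer face, we can view a cut as a curve from the top of the drawing to the bottom. Fix a capacity allowance $r<\beta/2$. For a face $f$, let $a(f)$ be the fewest taps needed to cut from the top to $f$ when links of total capacity $r$ may be crossed without tapping. Define $b(f)$ in the same way from the bottom. Then $a(f)+b(f)\ge W+1$, and we call the excess the \emph{height} of $f$.

The level lines of $a-b$ run from $s$ to $t$, and the level lines of the height tie them together. We sample both kinds of lines at a density inversely proportional to the height. Across a tapped link, $a$ and $b$ each change by at most one. Hence the link meets at most two lines of the two kinds together, and whatever the eavesdropper spends on height lines leaves as many $s$--$t$ lines untouched. With constant probability, one untouched line of each kind is sampled at a suitable height, and together they connect $s$ to $t$.

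A weak link lies on many lines only if the height of its faces falls quickly as $r$ grows. The logarithm of the relevant heights can fall by only $O(\log W)$ in total. Choosing $r$ at random therefore gives~\eqref{eq:load}.

\subsection{General case}
For general $s$ and $t$, no face lies on every cut. We instead root the construction at a face of a nearly tight cut. The rooted construction protects a neighborhood of that cut, and we recurse on its two sides. The cuts are processed in order of their number of links in excess of $W$, one power of two at a time. When the excess reaches $W$, random paths suffice.

\section{Converse}\label{sec:conv}
Throughout this section, $\epsilon_n$ denotes quantities that tend to zero as $n\to\infty$.

\subsection{Proof of the converse part of Theorems~\ref{thm:known} and~\ref{thm:planar}}
Fix $A$ and a node set $S$ with $s\in S$ and $t\notin S$. The event that $T_{\delta(S)}$ takes a given value is the intersection of a condition on $M$ and the randomness in $S$ with a condition on the randomness outside $S$. Hence $M$ and the knowledge of $t$ are independent given $T_{\delta(S)}$. By Fano's inequality and~\eqref{eq:sec},
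\begin{align}
nR&\le I(M;T_{\delta(S)})+n\epsilon_n\le I(M;T_A)+H(T_{\delta(S)\setminus A})+n\epsilon_n
\le n\sum_{e\in\delta(S)\setminus A}c_e+n\epsilon_n .
\end{align}
The argument allows the code to depend on $A$, so $C_s\le C_k\le\beta$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:gap}}
Let $\cN_0$ be a single unit link. The network $\cN_L$ has a middle relay and four copies of $\cN_{L-1}$. Copies $1,2,3$ run in parallel from the first terminal to the middle relay. Copy $4$ runs from the middle relay to the second terminal, in parallel with a \emph{bypass} of $3^L$ unit links. The number of links satisfies $m_L=4m_{L-1}+3^L$, so $m_L=4^{L+1}-3^{L+1}$.

For $\sigma\in[0:3]^L$ we define a wiretap set $A(\sigma)$ in $\cN_L$. For $L=0$ it is empty. For $\sigma=(\sigma',i)$, it contains $A(\sigma')$ in each of the four copies. If $i=0$, it contains nothing else. If $i\in[1:3]$, it also contains the whole bypass and all links of the two copies in $[1:3]\setminus\{i\}$.

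By induction, the minimum cut left by $A(\sigma)$ is $3^{z}$, where $z$ is the number of zeros in $\sigma$. Indeed, if $A(\sigma')$ leaves $F\le3^{L-1}$, then $i=0$ leaves $\min\{3F,F+3^L\}=3F$, and $i\ne0$ leaves $F$. Let $\cA$ consist of the sets $A(\sigma)$ with $z=L/2$. Then $C_k=3^{L/2}$ by Theorem~\ref{thm:known}.

Let $Y$ denote the transmissions that leave the first terminal of $\cN_L$, and $X$ those that enter its second terminal. We claim that, for every distribution of $Y$ and all stochastic encoders at the relays,
\begin{align}
\sum_{\sigma\in[0:3]^L} I(Y;X|T_{A(\sigma)})\le 4^Ln . \label{eq:claim}
\end{align}
For $L=0$, this says that $H(Y)\le n$.

For the induction step, fix $\sigma'$. In copy $i$, let $Y_i$ be the input, $X_i$ the output, $T_i$ all the transmissions, and $E_i$ the transmissions on $A(\sigma')$. Let $B$ be the transmissions on the bypass. Put $V=X_{[1:3]}$ and $E=E_{[1:4]}$, so that $Y=Y_{[1:3]}$ and $X=(X_4,B)$. The joint distribution is
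\begin{align}
p(y)\,\prod_{i=1}^3p(t_i|y_i)\cdot p(y_4,b|v)\,p(t_4|y_4). \label{eq:factor}
\end{align}
The subscript $-i$ stands for $[1:3]\setminus\{i\}$. The four terms of~\eqref{eq:claim} that extend $\sigma'$ are
\begin{align}
\theta_0=I(Y;X_4,B|E),\qquad \theta_i=I(Y;X_4|E,B,T_{-i}),\quad i\in[1:3].
\end{align}

First, let $Q=(E,B)$. We have
\begin{align}
I(Y;V|Q)&=\sum_{i=1}^3 I(Y;X_i|X_{[1:i-1]},Q)\\
&\ge\sum_{i=1}^3\Big[H(Y_i|Y_{-i},X_{[1:i-1]},Q)-H(Y_i|Y_{-i},X_{[1:i]},Q)\Big]\\
&\overset{(a)}{\ge}\sum_{i=1}^3\Big[H(Y_i|T_{-i},Q)-H(Y_i|T_{-i},X_i,Q)\Big]\\
&=\sum_{i=1}^3 I(Y;V|T_{-i},Q)\ \overset{(b)}{\ge}\ \theta_1+\theta_2+\theta_3 . \label{eq:super}
\end{align}
In $(a)$, the first entropy is reduced by conditioning. The second is unchanged, because by~\eqref{eq:factor} the distribution of $Y_i$ given $(T_{-i},X_i,Q)$ depends only on $(Y_{-i},X_i,Q)$. Step $(b)$ holds because $(B,T_4)$ and $T_{[1:3]}$ are independent given $V$.

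The same conditional independence gives
\begin{align}
I(Y;V|E)&=\theta_0+I(Y;V|E,B,X_4),\\
I(Y;V|E,B)&=I(Y;X_4|E,B)+I(Y;V|E,B,X_4).
\end{align}
Subtracting these and using~\eqref{eq:super}, we obtain
\begin{align}
\theta_0+\theta_1+\theta_2+\theta_3\le I(Y;V|E)+I(Y;X_4|E,B). \label{eq:two}
\end{align}

Next, we bound the two terms on the right of~\eqref{eq:two}. Since $E_4$ and $T_{[1:3]}$ are independent given $V$, and copies $1,2,3$ act independently given $Y$,
\begin{align}
I(Y;V|E)\le I(Y;V|E_{[1:3]})=H(V|E_{[1:3]})-\sum_{i=1}^3H(X_i|Y_i,E_i)\le\sum_{i=1}^3I(Y_i;X_i|E_i).
\end{align}
Since copy $4$ depends on the rest only through $Y_4$,
\begin{align}
I(Y;X_4|E,B)\le H(X_4|E_4)-H(X_4|Y_4,E_4)=I(Y_4;X_4|E_4).
\end{align}
Thus $\sum_{i=0}^3\theta_i\le\sum_{i=1}^4I(Y_i;X_i|E_i)$. The distribution of $Y_i$ does not depend on $\sigma'$. Summing over $\sigma'$ and applying the induction hypothesis to each copy proves~\eqref{eq:claim}.

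Finally, given $Y$, the message is independent of all transmissions. For every $A\in\cA$, Fano's inequality and~\eqref{eq:sec} therefore give
\begin{align}
nR\le I(M;T_A)+I(M;X|T_A)+n\epsilon_n\le I(Y;X|T_A)+n\epsilon_n .
\end{align}
There are $\binom{L}{L/2}3^{L/2}\ge2^L3^{L/2}/(L+1)$ strings $\sigma$ with $L/2$ zeros. Summing over them and using~\eqref{eq:claim} yields $C_s\le(L+1)2^L3^{-L/2}$, as required. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
We determined the secrecy capacity of every planar two-way network with $W$ unknown taps to within a polylogarithmic factor, and to within $O(\log W)$ when the terminals share a face. For arbitrary families of wiretap sets, we showed that the cut-set bound can be too large by a polynomial factor.

Three questions remain open. Our achievability proof uses planarity in an essential way, and we do not know whether the factor $W+1$ can be improved in order for all graphs. We do not know whether the factor in Theorem~\ref{thm:planar} can be made constant. Lastly, our proof of Theorem~\ref{thm:gap} covers one-way links only.

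\appendices
\section{Proof of the achievability part of Theorem~\ref{thm:planar}}\label{app:ach}
We first state two lemmas, whose proofs are given at the end of this appendix. The first turns random subgraphs into codes.

\begin{lem}\label{lem:code}
Consider a two-way network, or a one-way series-parallel network. If a random link set $H$ satisfies~\eqref{eq:load} and~\eqref{eq:succ}, then every rate below $p\mu$ is achieved by a linear code with zero error and perfect secrecy.
\end{lem}

The second lemma concerns the planar dual $G^*$. Its vertices are the faces of $G$, and each link is an edge between the faces on its two sides. Fix a simple $s$--$t$ path in $G$. A step of a walk in $G^*$ has \emph{winding} $\omega=\pm1$ if it crosses this path, with the sign given by the direction of crossing, and $\omega=0$ otherwise. The winding of a walk is the sum over its steps.

By planar duality and the Jordan curve theorem, a simple cycle of $G^*$ has winding $\pm1$ if it separates $s$ from $t$, and winding $0$ otherwise. We call the former \emph{cut cycles}. Their link sets are exactly the minimal $s$--$t$ cuts of $G$.

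For a set $D$ of faces, let $E(D)$ be the set of links with both faces in $D$. We say that $H$ \emph{survives $A$ in $D$} if every cut cycle in $D$ contains a link of $H\setminus A$. If this holds for the set of all faces, then $H\setminus A$ connects $s$ to $t$.

A walk in $G^*$ is \emph{priced} if each of its steps is declared to be either \emph{tapped} or \emph{paid}. Steps on protected links must be paid. Given numbers $\ell_e\ge0$, the \emph{$\ell$-length} of a priced walk is the sum of $\ell_e$ over its paid steps. We may assume that $\beta>0$, and we scale the capacities so that $\beta=1$. Then
\begin{align}
\text{every priced cut cycle of $c$-length less than $1$ has at least $W+1$ taps.} \label{eq:cutcond}
\end{align}

\begin{lem}\label{lem:root}
Let $D$ be a set of faces and let $o\in D$. Let $\ell_e\ge0$, $\eta>0$, and $\kappa\ge1$, and let $Z=W+g$ for an integer $g\ge1$. Suppose that every priced cut cycle in $D$ of $\ell$-length at most $\eta$ has at least $Z$ taps. Then there is a random set $H\subseteq E(D)$ with
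\begin{align}
P(e\in H)\le 16\kappa\log(11Z)\,\ell_e/\eta \label{eq:rootload}
\end{align}
and the following property. For each $A\in\cA_W$, with probability at least $1-2\exp(-\kappa/3)$, there is a set $U\subseteq D$ such that
\begin{enumerate}
\item[(i)] $U$ contains $o$, and contains every priced cut cycle in $D$ through $o$ that has $\ell$-length zero and at most $Z+g$ taps;
\item[(ii)] every link between $U$ and $D\setminus U$ belongs to $H\setminus A$;
\item[(iii)] $H$ survives $A$ in $U$.
\end{enumerate}
\end{lem}

\subsection{Proof of part (a)}
Let $o$ be a face incident to both $s$ and $t$. Every cut cycle passes through $o$. Apply Lemma~\ref{lem:root} to the set of all faces, with $\ell=c$, $g=1$, $\kappa=6$, and any $\eta<1$. Its hypothesis follows from~\eqref{eq:cutcond}.

Suppose that (i)--(iii) hold. A cut cycle either stays in $U$ or has a link between $U$ and its complement. In both cases it contains a link of $H\setminus A$. Lemma~\ref{lem:code} therefore applies with
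\begin{align}
\mu=\frac{\eta}{96\log(11(W+1))},\qquad p=1-2\exp(-2)>\frac{96}{132}.
\end{align}
Letting $\eta\to1$ completes the proof, including the one-way series-parallel case. \hfill$\blacksquare$

\subsection{Proof of part (b)}
Let
\begin{align}
k_0=\lceil\log W\rceil,\qquad \eta=\frac1{2k_0+2},\qquad \tau_k=1-(k+1)\eta,\qquad \kappa=\lceil3\ln(12m)\rceil .
\end{align}
Note that $\tau_{k_0}=1/2$. Call a set of faces \emph{$k$-regular} if each of its priced cut cycles of $c$-length at most $\tau_k$ has at least $W+2^k$ taps. Subsets of a $k$-regular set are $k$-regular, and the set of all faces is $0$-regular by~\eqref{eq:cutcond}. For $k<k_0$, call a priced cut cycle \emph{$k$-critical} if it has $c$-length at most $\tau_{k+1}$ and fewer than $W+2^{k+1}$ taps.

\subsubsection{Decomposition}
We process $k$-regular sets $D$ recursively, starting from the set of all faces with $k=0$. If $k=k_0$, then $D$ is a \emph{final piece}. Otherwise, $D$ carries a maximal family $\cF$ of pairwise face-disjoint $k$-critical cycles in $D$.

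If $\cF$ is empty, then $D$ is $(k+1)$-regular. We increase $k$ and, unless $k$ has reached $k_0$, choose a new maximal family.

If $\cF$ is not empty, its members are disjoint closed curves that separate $s$ from $t$, so they are linearly ordered from $s$ to $t$. Let $\gamma$ be a median member. We call $D$ a \emph{split piece}, remove the faces of $\gamma$, and divide the remaining faces according to the side of $\gamma$ on which they lie. No edge of $G^*$ joins the two parts. Each part inherits the members of $\cF$ that it contains, at most $|\cF|/2$ of them. The inherited family is maximal in that part, since a cycle there cannot meet $\gamma$ or the other part. We process both parts with the same $k$.

Since $|\cF|\le m$, each link lies in $E(D)$ for at most $k_0\log(2m)$ split pieces and at most one final piece. The cycles $\gamma$ of different split pieces are face-disjoint. Hence there are at most $m$ split pieces and at most $2m$ final pieces.

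\subsubsection{Sampling on a split piece}
Let $\ell_e=0$ on the paid links of $\gamma$, and $\ell_e=c_e$ elsewhere. A priced cut cycle in $D$ of $\ell$-length at most $\eta$ has $c$-length at most $\eta+\tau_{k+1}=\tau_k$. It therefore has at least $W+2^k$ taps. We apply Lemma~\ref{lem:root} with $g=2^k$ and with any face of $\gamma$ as $o$. Here $Z\le2W$.

The cycle $\gamma$ has $\ell$-length zero and fewer than $Z+g$ taps, so (i) puts all its faces in $U$. Thus, except with probability $2\exp(-\kappa/3)\le1/(6m)$, every cut cycle in $D$ that meets $\gamma$ contains a sampled link outside $A$.

\subsubsection{Sampling on a final piece}
Contract all links of $G$ outside $E(D)$. If this merges $s$ and $t$, then $D$ contains no cut cycle and we sample nothing. Otherwise, truncate the capacities of the unprotected links at $1/(4W)$.

Every $s$--$t$ cut of the contracted network contains a cut cycle in $D$. Price this cycle by tapping exactly its truncated links. By $k_0$-regularity, it has at least $2W$ taps or has $c$-length above $1/2$. In both cases its truncated capacity is at least $1/2$. Hence there is a flow of value $1/2$.

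A random path of this flow contains $e$ with probability at most $2c_e$, and meets $A$ with probability at most $1/2$. It meets every cut cycle in $D$. We sample $\kappa$ independent paths. Their union survives $A$ in $D$, except with probability $2^{-\kappa}\le1/(12m)$.

\subsubsection{Combining the pieces}
Let $H$ be the union of all the samples. For a fixed $A$, all pieces succeed with probability at least $2/3$. Suppose that they do, and follow any cut cycle down the recursion. At a split piece, it either meets $\gamma$ or lies entirely in one of the two parts. So it eventually meets the cycle $\gamma$ of a split piece that contains it, or lies in a final piece. In both cases it contains a link of $H\setminus A$. Thus~\eqref{eq:succ} holds with $p=2/3$. Moreover,
\begin{align}
P(e\in H)\le\Big[k_0\log(2m)\cdot16\kappa(2k_0+2)\log(22W)+2\kappa\Big]c_e ,
\end{align}
and the bracket is $O(\log^2(2m)\log^3(2W))$. Lemma~\ref{lem:code} completes the proof. \hfill$\blacksquare$

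\subsection*{Proof of Lemma~\ref{lem:code}}
Fix $\epsilon>0$. By the law of large numbers, for large $N$ there are link sets $H_1,\ldots,H_N$ with two properties. Each link $e$ lies in at most $(1+\epsilon)Nc_e/\mu$ of them. For each $A\in\cA$, at least $k=\lceil(1-\epsilon)pN\rceil$ of the sets $H_i\setminus A$ connect $s$ to $t$. Discard the sets that do not themselves connect $s$ to $t$, and let $H_1,\ldots,H_{N'}$ be the rest.

Take a field of size $q\ge N$ and a $k\times N'$ matrix $\Gamma$ in which any $k$ columns are linearly independent. For a message $M\in\mathbb F_q^k$, the source draws $V\in\mathbb F_q^{N'}$ uniformly subject to $\Gamma V=M$. Any $N'-k$ coordinates of $V$ are independent of $M$.

To send $V_i$, restrict $H_i$ to the component containing $s$ and $t$, and choose a spanning tree rooted at $t$. On each link outside the tree, one end sends a fresh uniform symbol. Then, starting from the leaves, each node other than $t$ sends one symbol to its parent. It chooses this symbol so that the sum of the symbols it sends, minus the sum of those it receives, is $V_i$ at the source and $0$ at a relay. The destination recovers $V_i$ as its net inflow, and so recovers $M$.

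In a one-way series-parallel network, we first replace $H_i$ by the union of its simple $s$--$t$ paths. Every node other than $t$ then has an outgoing link, which we take as its tree link. The fresh symbols are sent by the tails of the other links. The scheme now respects the directions.

Given $V_i$, the symbols on $H_i$ are uniform among all assignments that satisfy the balance equations. Suppose that $H_i\setminus A$ contains an $s$--$t$ path. Adding a constant along this path, with signs according to direction, is a bijection that shifts $V_i$ by that constant and changes nothing on $A$. Hence the distribution of $T_A$ given $V$ depends on at most $N'-k$ coordinates of $V$, and $I(M;T_A)=0$.

Block length $n=\lceil(1+\epsilon)N\log q/\mu\rceil$ suffices. The rate $(k\log q)/n$ approaches $p\mu$ as $N\to\infty$ and $\epsilon\to0$. \hfill$\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:root}}
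All walks in this proof lie in $D$, and length means $\ell$-length.

\emph{Heights.} Define the \emph{cost} of a priced walk as its number of taps minus $Z$ times its winding. A closed walk decomposes into simple cycles and back-and-forth steps. By the hypothesis, a closed priced walk of length at most $\eta$ therefore has nonnegative cost.

For $0\le r\le\eta/2$, let $a_r(f)$ be the least cost of a priced walk from $o$ to $f$ of length at most $r$. Let $b_r(f)$ be the same for walks from $f$ to $o$. Walks can be reversed and concatenated, so these two numbers are either both $+\infty$ or both integers with nonnegative sum. The \emph{height} of $f$ is
\begin{align}
h_r(f)=a_r(f)+b_r(f)\ge0 .
\end{align}
It is nonincreasing in $r$, and $h_r(o)=0$.

Consider a link $e$, traversed from $f$ to $f'$ with winding $\omega$. If both heights are finite, put
\begin{align}
\Delta a=a_r(f')-a_r(f)+Z\omega,\qquad \Delta b=b_r(f')-b_r(f)-Z\omega .
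\end{align}
Then $\Delta a+\Delta b=h_r(f')-h_r(f)$. Suppose that $e$ is unprotected. Extending walks by a tapped step shows that if one of the two heights is finite, then both are, and $|\Delta a|,|\Delta b|\le1$. Consequently,
\begin{align}
|\Delta a+\Delta b|+|\Delta a-\Delta b|\le2 . \label{eq:budget}
\end{align}

\emph{Levels and slots.} A link \emph{crosses level} $y\in\{0,1,\ldots\}$ if one of its faces has height at most $y$ and the other has height above $y$.

Divide the circle $\mathbb R/2Z\mathbb Z$ into $2Z$ unit arcs with integer ends, called \emph{slots}. Place each face of finite height at the point $a_r(f)-b_r(f)$. A link between two such faces traces the arc that starts at the position of $f$ and has signed length $\Delta a-\Delta b$. This arc ends at the position of $f'$ and does not depend on the direction of traversal. We say that the link \emph{covers} the slots in this arc.

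A link with finite heights thus crosses $|\Delta a+\Delta b|$ levels and covers at most $|\Delta a-\Delta b|$ slots. Around a cut cycle of faces of finite height, the numbers $\Delta a-\Delta b$ add up to $\pm2Z$. Hence the links of such a cycle cover every slot.

\emph{The random set.} Make the following choices independently. Draw $r$ uniformly from $[\eta/8,3\eta/8]$. \emph{Mark} each level $y\in[0:5Z-1]$ with probability $\min\{1,\kappa/(y+1)\}$. Give each slot a uniform \emph{label} in $[0,1]$. A link of $E(D)$ belongs to $H$ if at least one of the following holds:
\begin{enumerate}
\item[(H1)] it crosses a marked level;
\item[(H2)] the larger height $h$ of its two faces is below $5Z$, and it covers a slot with label at most $\kappa/(h+1)$.
\end{enumerate}

\emph{Proof of~\eqref{eq:rootload}.} Write $\ell=\ell_e$. The bound is trivial if $\ell>\eta/8$, so assume that $\ell\le\eta/8$. Fix $r$, and put $u=h_{r+\ell}(f)$ and $v=h_{r-\ell}(f)$. Extending walks by a paid step on $e$ shows that both faces of $e$ have height in $[u,v]$. If $v$ is finite, it also shows that
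\begin{align}
a_{r+\ell}(f)-a_r(f)&\le\Delta a\le a_{r-\ell}(f)-a_r(f),\\
b_{r+\ell}(f)-b_r(f)&\le\Delta b\le b_{r-\ell}(f)-b_r(f).
\end{align}
Both intervals contain zero, so $|\Delta a|+|\Delta b|\le v-u$.

Let $\Lambda(y)=\log(1+\min\{y,10Z\})$. We claim that
\begin{align}
P(e\in H\mid r)\le2\kappa\big(\Lambda(v)-\Lambda(u)\big). \label{eq:cond}
\end{align}
If $u\ge5Z$, then $e\notin H$. If $u<5Z$ and $v>2u+1$, then $\Lambda(v)-\Lambda(u)\ge1$. In the remaining case, $e$ crosses at most $v-u$ levels and covers at most $v-u$ slots. Each of these puts $e$ in $H$ with probability at most $\kappa/(u+1)$. The claim follows from $x\le\log(1+x)$ with $x=(v-u)/(u+1)\in[0,1]$.

The function $\phi(r)=\Lambda(h_r(f))$ takes values in $[0,\log(11Z)]$. Therefore
\begin{align}
\int_{\eta/8}^{3\eta/8}\big(\phi(r-\ell)-\phi(r+\ell)\big)\,dr
=\int_{\eta/8-\ell}^{\eta/8+\ell}\phi-\int_{3\eta/8-\ell}^{3\eta/8+\ell}\phi\ \le\ 2\ell\log(11Z).
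\end{align}
Averaging~\eqref{eq:cond} over $r$ gives~\eqref{eq:rootload}.

\emph{Proof of (i)--(iii).} Fix $A$ and $r$. Call a level or a slot \emph{free} if no link of $A\cap E(D)$ crosses or covers it. Let $J$ be the number of levels that are not free. By~\eqref{eq:budget}, $J\le2W$, and the links of $A$ cover at most $2W-J$ slots. The number of free slots is thus at least
\begin{align}
F=2Z-(2W-J)=2g+J\le2Z .
\end{align}
Since $J\le F$, at least $F$ of the levels in $[g:g+2F-1]$ are free. Every level $y$ in this range satisfies $y<5Z$ and $y+1\le3F$.

Each of these free levels is marked with probability at least $\min\{1,\kappa/(3F)\}$. Each free slot has label at most $\kappa/(3F)$ with that probability. Hence, except with probability $2\exp(-\kappa/3)$, there are a free marked level $y$ in this range and a free slot with label at most $\kappa/(3F)\le\kappa/(y+1)$. Let
\begin{align}
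U=\{f\in D: h_r(f)\le y\}.
\end{align}

Clearly $o\in U$. Orient a cycle as in (i) so that its winding is $+1$. Its cost is then at most $g$. Splitting it at $o$ and at any of its faces $f$ gives $h_r(f)\le g\le y$. This proves (i).

A link between $U$ and $D\setminus U$ crosses level $y$. It lies in $H$ by (H1), and it lies outside $A$ because $y$ is free. This proves (ii).

A cut cycle in $U$ has a link that covers the chosen slot. The faces of this link have height at most $y$, so it lies in $H$ by (H2). It lies outside $A$ because the slot is free. This proves (iii). \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CaiYeung} N. Cai and R. W. Yeung, ``Secure network coding on a wiretap network,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 1, 2011.
\bibitem{LeeKhisti} S.-H. Lee and A. Khisti, ``The wiretapped diamond-relay channel,'' arXiv:1606.05954, 2016.
\bibitem{CHK} T. Cui, T. Ho, and J. Kliewer, ``On secure network coding with nonuniform or restricted wiretap sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 1, 2013.
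\bibitem{ChengTan} F. Cheng and V. Y. F. Tan, ``A numerical study on the wiretap network with a simple network topology,'' arXiv:1505.02862, 2015.
\bibitem{HHLK} W. Huang, T. Ho, M. Langberg, and J. Kliewer, ``On secure network coding with uniform wiretap sets,'' arXiv:1208.4390, 2012.
\bibitem{Kishimoto} W. Kishimoto, ``A method for obtaining the maximum multiroute flows in a network,'' \emph{Networks}, vol. 27, no. 4, 1996.
\bibitem{Jain} K. Jain, ``Security based on network topology against the wiretapping attack,'' \emph{IEEE Wireless Commun.}, vol. 11, no. 1, 2004.
\bibitem{Mizuki} T. Mizuki, S. Nakayama, and H. Sone, ``An application of st-numbering to secret key agreement,'' \emph{Int. J. Found. Comput. Sci.}, vol. 22, no. 5, 2011.
\bibitem{Ando} Y. Ando, E. Chen, G. Kato, T. Tsurumaru, D. Zhang, and D. Zvada, ``Key relay and secure network coding: One-shot equivalence and separation on undirected networks,'' arXiv:2611.16776, 2026.
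\bibitem{Hassin} R. Hassin, ``Maximum flow in $(s,t)$ planar networks,'' \emph{Inf. Process. Lett.}, vol. 13, no. 3, 1981.
\bibitem{Phillips} C. A. Phillips, ``The network inhibition problem,'' in \emph{Proc. ACM STOC}, 1993.
\bibitem{Reif} J. H. Reif, ``Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2(n))$ time,'' \emph{SIAM J. Comput.}, vol. 12, no. 1, 1983.
\bibitem{CDGV} R. M. Capocelli, A. De Santis, L. Gargano, and U. Vaccaro, ``On the size of shares for secret sharing schemes,'' \emph{J. Cryptology}, vol. 6, no. 3, 1993.
\bibitem{Csirmaz} L. Csirmaz, ``The size of a share must be large,'' \emph{J. Cryptology}, vol. 10, no. 4, 1997.
\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.
\end{thebibliography}

\end{document}
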